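\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Fact}[Proposition]{Fact}
\newtheorem{LetterTheorem}{Theorem}
\renewcommand{\theLetterTheorem}{\Alph{LetterTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\G}[1]{G^{(#1)}}

\title{Approximating $\sigma$-compact Groupoids\\
by Countable Families of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K. Austin and M. C. Georgescu proved that a $\sigma$-compact groupoid with a Haar system and a 2-cocycle is an inverse limit of second countable groupoids with the same structure, and that its convolution algebra and maximal $C^*$-algebra are the corresponding direct limits. We give a short proof, in which the approximations are the images of the groupoid under countable families of compactly supported functions. Composable arrows lift from these images because equal measures have equal supports, and no uniform space theory is needed. We also give a short proof of their existence theorem for inverse limits, and we show that principal groupoids have principal approximations.
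\end{abstract}

\section{Introduction}

Much of the theory of groupoid $C^*$-algebras, beginning with \cite{Renault}, was developed for second countable groupoids. Some natural examples, such as the coarse groupoids of G. Skandalis, J. L. Tu and G. Yu \cite{STY}, are only $\sigma$-compact. In \cite{AG}, K. Austin and M. C. Georgescu connect the two settings by means of inverse systems. Their bonding maps are proper, continuous, surjective morphisms which preserve the Haar systems and the cocycles; we call these \emph{factor maps} (Definition~\ref{def.factor}). The purpose of this paper is to give simpler proofs of their two main theorems. The first, proven in Section~\ref{sec.A}, says that such systems have limits.

\begin{LetterTheorem}[Austin--Georgescu]\label{thm.A}
Let $\{G_\alpha,q^\alpha_\beta,A\}$ be an inverse system of locally compact Hausdorff groupoids, with Haar systems $\{\mu_\alpha^y\}$ and 2-cocycles $\sigma_\alpha$, whose bonding maps are factor maps. It has a limit $G$ in the category of locally compact Hausdorff groupoids and proper continuous morphisms, and $G$ carries a Haar system and a 2-cocycle $\sigma$ for which the projections $q_\alpha:G\to G_\alpha$ are factor maps. The pullbacks $(q^\alpha_\beta)^*$ make the algebras $C_c(G_\alpha,\sigma_\alpha)$ into a direct system. This system extends to the maximal completions, and
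\[C^*(G,\sigma)=\varinjlim C^*(G_\alpha,\sigma_\alpha).\]
\end{LetterTheorem}

The second, proven in Section~\ref{sec.B}, is the approximation theorem, which accounts for most of the work in \cite{AG}.

\begin{LetterTheorem}[Austin--Georgescu]\label{thm.B}
Let $G$ be a $\sigma$-compact, locally compact Hausdorff groupoid with a Haar system and a 2-cocycle $\sigma$. In the category of Theorem~\ref{thm.A}, $G$ is the limit of an inverse system $\{G_\alpha,q^\alpha_\beta,A\}$ of second countable groupoids. These carry Haar systems and 2-cocycles $\sigma_\alpha$ for which all bonding maps and projections are factor maps. With respect to the pullbacks,
\[C_c(G,\sigma)=\varinjlim C_c(G_\alpha,\sigma_\alpha)
\qquad\text{and}\qquad
C^*(G,\sigma)=\varinjlim C^*(G_\alpha,\sigma_\alpha)\]
as topological $*$-algebras and as $C^*$-algebras, respectively.
\end{LetterTheorem}

Theorem~\ref{thm.B} is used in \cite{AG} to extend Renault's Equivalence Theorem to $\sigma$-compact groupoids, an application we do not repeat (see also \cite{BHM}). K. Austin and J. Zhang strengthen the theorem for amenable groupoids in \cite{AZ} and apply it to limit operators. K. Austin and A. Mitra extend Theorem~\ref{thm.A} to partially defined bonding maps in \cite{AM}, taking the original theorem as their starting point.

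The proof of Theorem~\ref{thm.B} in \cite{AG} builds sequences of open covers of $G$ and $\G0$ subject to nine conditions, turns them into pseudo-metrics, and passes to the metric quotients. The delicate point is that arrows which become composable in a quotient must have composable representatives in $G$. This is secured by a special kind of refinement of covers, and the Haar system is then handled by estimates with partitions of unity. The treatment in \cite{AZ} is also based on sequences of covers, and we know of no other proof.

Our strategy is to identify two arrows when they are not distinguished by a countable set $\alpha\subset C_c(G,\RR)$. It rests on two observations.
\begin{enumerate}
\item A continuous function of finitely many arrows depends only on the values of countably many members of $C_c(G,\RR)$ at those arrows (Lemma~\ref{lem.countable}). Thus a single closing-off argument makes $\alpha$ compatible with the product, the inverse, the cocycle and the Haar system.
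\item Compatibility with the Haar system settles the delicate point automatically. If $q$ is the quotient map and $q_*\mu^x=q_*\mu^y$, then taking supports gives $q(G^x)=q(G^y)$, so composable arrows can be lifted one after another (Proposition~\ref{prop.quotient}).
\end{enumerate}
All of the structure on the quotient is then continuous for one reason, namely that proper surjections are quotient maps. For Theorem~\ref{thm.A}, we replace the appeal in \cite{AG} to J. R. Choksi's theorem on inverse limits of measure spaces \cite{Choksi} by a comparison of upper and lower integrals. Apart from basic facts about locally compact spaces and $C^*$-algebras, we use only the Stone--Weierstrass and Riesz representation theorems. The method also shows that a principal groupoid has principal approximations, which answers a question in \cite[Section 6.1]{AG}.

Closing off a countable set is the familiar L\"owenheim--Skolem argument; see \cite[II.8.5]{Blackadar} for its use in operator algebras. The first observation is a variant of the classical fact that a continuous function on a product of compact spaces depends on countably many coordinates \cite{Mibu}. For groups, approximation by second countable quotients goes back to S. Kakutani and K. Kodaira \cite{KK}. The reader may also compare the second countable models for coarse groupoids in \cite[Section 3]{STY}, and the use of invariant separable subalgebras for actions of second countable groupoids in \cite[Section 3]{Tu}.

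\section{Preliminaries on Groupoids and Their Algebras}

All groupoids are locally compact and Hausdorff, and all morphisms, cocycles and proper maps are continuous. As in \cite{AG}, we write $s$ and $t$ for source and target, $\G0$ for the units, $\G n$ for the composable $n$-tuples ($n\ge2$), and $G^x=t^{-1}(x)$. The sets $\G0\subset G$ and $\G n\subset G^n$ are closed. We identify a Radon measure $\mu$ with the positive functional $\mu(f)=\int f\,d\mu$ on compactly supported continuous functions.

\begin{Definition}\label{def.haar}
A \textbf{Haar system} on $G$ is a family $\{\mu^x:x\in\G0\}$ of Radon measures on $G$ such that
\begin{enumerate}
\item $\supp\mu^x=G^x$ for every $x$;\footnote{This is the usual convention \cite{Renault,AZ}. In Section~\ref{sec.nosupport} we show that both theorems remain true if one asks only for $\supp\mu^x\subset G^x$.}
\item $x\mapsto\mu^x(f)$ is continuous for every $f\in C_c(G)$;
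\item $\int f(gh)\,d\mu^{s(g)}(h)=\mu^{t(g)}(f)$ for every $g\in G$ and $f\in C_c(G)$.
\end{enumerate}
A \textbf{2-cocycle} is a map $\sigma:\G2\to\TT$ with $\sigma(g,h)\sigma(gh,k)=\sigma(g,hk)\sigma(h,k)$ on $\G3$.
\end{Definition}

\begin{Definition}\label{def.factor}
Let $G$ and $H$ have Haar systems $\{\mu^x\}$ and $\{\nu^y\}$ and 2-cocycles $\sigma$ and $\tau$. A \textbf{factor map} is a proper surjective morphism $q:G\to H$ such that $q_*\mu^x=\nu^{q(x)}$ for $x\in\G0$ and $\sigma(g,h)=\tau(q(g),q(h))$ for $(g,h)\in\G2$.
\end{Definition}

The topological $*$-algebra $C_c(G,\sigma)$ is the space $C_c(G)$ with the operations\footnote{If $\sigma$ is not normalized, $f^*(g)$ needs the further factor $\overline{\sigma(t(g),t(g))}$. This affects nothing below.}
\[(f_1*f_2)(g)=\int f_1(gh)f_2(h^{-1})\sigma(gh,h^{-1})\,d\mu^{s(g)}(h),
\qquad f^*(g)=\overline{f(g^{-1})\sigma(g,g^{-1})}\]
and the norm $\|f\|_I=\sup_x\max\{\mu^x(|f|),\mu^x(|f^*|)\}$. The \textbf{maximal $C^*$-algebra} $C^*(G,\sigma)$ is its completion for the norm $\sup_\pi\|\pi(f)\|$, where $\pi$ ranges over the $I$-norm continuous $*$-representations. Each such $\pi$ extends to a Banach $*$-algebra and is therefore contractive. Hence a $*$-morphism from $C_c(G,\sigma)$ to a $C^*$-algebra extends to $C^*(G,\sigma)$ exactly when it is $I$-norm continuous, and it is then $I$-norm contractive.

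We will use the following standard facts about proper maps.

\begin{Fact}\label{fact.proper}
Let $q:X\to Y$ be a proper map of locally compact Hausdorff spaces. Then $q$ is closed, so its restriction to any closed set is a quotient map onto the image of that set. The maps $q\times\dots\times q$ are proper. For a Radon measure $\mu$ on $X$, the formula $(q_*\mu)(u)=\mu(u\circ q)$ defines a Radon measure on $Y$, and $\supp q_*\mu=q(\supp\mu)$.
\end{Fact}

\begin{Lemma}\label{lem.threads}
Let $\{G_\alpha,q^\alpha_\beta,A\}$ be an inverse system of groupoids over a directed set, with proper surjective bonding morphisms $q^\alpha_\beta:G_\alpha\to G_\beta$ for $\alpha\ge\beta$. The space of threads
\[G=\Big\{(g_\alpha)\in\prod G_\alpha: q^\alpha_\beta(g_\alpha)=g_\beta\text{ for all }\alpha\ge\beta\Big\},\]
with coordinatewise operations, is its limit in the category of Theorem~\ref{thm.A}. The projections $q_\alpha:G\to G_\alpha$ are surjective.
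\end{Lemma}
\begin{proof}
If $K\subset G_\alpha$ is compact and nonempty, then so is $q_\alpha^{-1}(K)$, being the inverse limit of the nonempty compact Hausdorff spaces $(q^\gamma_\alpha)^{-1}(K)$, $\gamma\ge\alpha$. Thus $q_\alpha$ is proper and surjective, and the Hausdorff space $G$ is locally compact. Compatible proper morphisms $\phi_\alpha:L\to G_\alpha$ are the coordinates of a unique continuous morphism $\phi:L\to G$. It is proper because, for compact $K\subset G$, the set $\phi^{-1}(K)$ is closed in $\phi_\alpha^{-1}(q_\alpha(K))$.
\end{proof}

\begin{Lemma}\label{lem.SW}
Let $X$ be locally compact Hausdorff. Let $B\subset C_c(X)$ be a subalgebra for the pointwise operations which is closed under conjugation, separates points and has no common zero. For each $f\in C_c(X)$ there are $e,f_1,f_2,\ldots\in B$ with $|f-f_n|\le e/n$. In particular, two Radon measures which agree on $B$ are equal.
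\end{Lemma}
\begin{proof}
Some finite sum $e$ of functions $|b|^2$, $b\in B$, is strictly positive on $\supp f$. Then $f/e$, extended by zero, lies in $C_c(X)$. The Stone--Weierstrass theorem gives $b_n\in B$ with $|f/e-b_n|\le1/n$. Take $f_n=eb_n$.
\end{proof}

\section{Pushing Groupoid Structures to Quotients and Induced Morphisms}

In \cite[Proposition 3.4]{AG} a Haar system is pushed forward to a quotient which is already known to be a groupoid. The key to our proof is that the measures themselves force the quotient to be a groupoid.

\begin{Proposition}\label{prop.quotient}
Let $G$ be a groupoid with Haar system $\{\mu^x\}$ and 2-cocycle $\sigma$, and let $q$ be a proper map of $G$ onto a locally compact Hausdorff space $H$. Write $g\sim g'$ if $q(g)=q(g')$, and assume:
\begin{enumerate}
\item[\textup{(i)}] if $g\sim g'$, then $g^{-1}\sim g'^{-1}$;
\item[\textup{(ii)}] if $(g,h),(g',h')\in\G2$, $g\sim g'$ and $h\sim h'$, then $gh\sim g'h'$ and $\sigma(g,h)=\sigma(g',h')$;
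\item[\textup{(iii)}] if $x,x'\in\G0$ and $x\sim x'$, then $q_*\mu^x=q_*\mu^{x'}$.
\end{enumerate}
Then $H$ is a groupoid with a Haar system and a 2-cocycle for which $q$ is a factor map, and $(q\times q)(\G2)=H^{(2)}$.
\end{Proposition}
\begin{proof}
Put $H^{(0)}=q(\G0)$. Since $s(g)=g^{-1}g$ and $t(g)=gg^{-1}$, the hypotheses allow us to define
\[q(g)^{-1}=q(g^{-1}),\qquad s(q(g))=q(s(g)),\qquad t(q(g))=q(t(g)),\qquad \nu^{q(x)}=q_*\mu^x.\]
We claim that, for every $x\in\G0$,
\begin{equation}\label{eq.fibres}
\supp\nu^{q(x)}=q(G^x)=\{a\in H:t(a)=q(x)\}.
\end{equation}
The first equality comes from Fact~\ref{fact.proper}. In the second, the inclusion $\subset$ is clear. Conversely, if $t(q(g))=q(x)$, then the first equality, applied to $t(g)$ and to $x$, gives
$q(g)\in q(G^{t(g)})=\supp\nu^{q(x)}=q(G^x)$.

It follows that any $a_1,\dots,a_n\in H$ with $s(a_i)=t(a_{i+1})$ lift to a composable tuple in $G$: choose any $g_1$ over $a_1$, and then use \eqref{eq.fibres} to choose $g_{i+1}\in G^{s(g_i)}$ over $a_{i+1}$. In particular, $q\times q$ maps $\G2$ onto $H^{(2)}=\{(a,b):s(a)=t(b)\}$. By (ii), the formulas
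\[q(g)q(h)=q(gh),\qquad \tau(q(g),q(h))=\sigma(g,h)\qquad\text{for }(g,h)\in\G2\]
therefore define a product and a function $\tau$ on all of $H^{(2)}$. Each groupoid axiom, and the cocycle identity, concerns a composable tuple of length at most three. It holds in $H$ because it holds for a lift of that tuple.

By Fact~\ref{fact.proper}, the surjections $G\to H$, $\G2\to H^{(2)}$ and $\G0\to H^{(0)}$ are quotient maps. Hence inversion, the product, $\tau$, and the functions $y\mapsto\nu^y(u)$ for $u\in C_c(H)$ are continuous, since their composites with these surjections are. The measures $\nu^y$ have the right supports by \eqref{eq.fibres}. They are invariant because, for $a=q(g)$,
\[\int u(ab)\,d\nu^{s(a)}(b)=\int u(q(gh))\,d\mu^{s(g)}(h)=\mu^{t(g)}(u\circ q)=\nu^{t(a)}(u).\qedhere\]
\end{proof}

We next pass from factor maps to algebras. The statement about convolution algebras in part (1) is due to Austin and Georgescu \cite[Proposition 3.2]{AG}; we include the verification.

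\begin{Proposition}\label{prop.algebras}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] If $q:(G,\sigma)\to(H,\tau)$ is a factor map, then $q^*u=u\circ q$ defines an $I$-norm isometric $*$-morphism $C_c(H,\tau)\to C_c(G,\sigma)$, which extends to the maximal completions.
\item[\textup{(2)}] Let $\{(G_\alpha,\sigma_\alpha),q^\alpha_\beta,A\}$ be an inverse system of factor maps, and let $q_\alpha:(G,\sigma)\to(G_\alpha,\sigma_\alpha)$ be factor maps with $q^\alpha_\beta\circ q_\alpha=q_\beta$. If $B=\bigcup_\alpha q_\alpha^*C_c(G_\alpha)$ is $I$-norm dense in $C_c(G)$, then $C^*(G,\sigma)=\varinjlim C^*(G_\alpha,\sigma_\alpha)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Since $q_*\mu^{s(g)}=\nu^{s(q(g))}$, the substitution $b=q(h)$ gives
\[(q^*u*q^*v)(g)=\int u(q(g)b)\,v(b^{-1})\,\tau(q(g)b,b^{-1})\,d\nu^{s(q(g))}(b)=(u*v)(q(g)).\]
The identity $(q^*u)^*=q^*(u^*)$ is immediate. The $I$-norm is preserved because $\mu^x(|q^*u|)=\nu^{q(x)}(|u|)$ and $q(\G0)=H^{(0)}$. So $q^*$ is $I$-norm continuous as a map into $C^*(G,\sigma)$, and it extends to $C^*(H,\tau)$.

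(2) We check the universal property. Let $\psi_\alpha:C^*(G_\alpha,\sigma_\alpha)\to D$ be compatible $*$-morphisms into a $C^*$-algebra. The union defining $B$ is directed and each $q_\alpha^*$ is injective and isometric on $C_c(G_\alpha)$, so $\psi(q_\alpha^*u)=\psi_\alpha(u)$ defines an $I$-norm contractive $*$-morphism $B\to D$. It extends by continuity to $C_c(G,\sigma)$, and then to $C^*(G,\sigma)$. By density, the extension satisfies $\psi\circ q_\alpha^*=\psi_\alpha$ for all $\alpha$, and it is the only $*$-morphism that does.
\end{proof}

\section{Limits of Inverse Systems: Proof of Theorem A}\label{sec.A}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Let $G$ be the limit given by Lemma~\ref{lem.threads}. The cocycle $\sigma=\sigma_\alpha\circ(q_\alpha\times q_\alpha)$ does not depend on $\alpha$. The directed union $B=\bigcup_\alpha q_\alpha^*C_c(G_\alpha)$ satisfies the hypotheses of Lemma~\ref{lem.SW}. As the projections are surjective and the bonding maps preserve the Haar systems, the formula
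\[\lambda^x(u\circ q_\alpha)=\mu_\alpha^{q_\alpha(x)}(u)\]
gives a well defined positive linear functional on $B$ for each $x\in\G0$. For fixed $b\in B$, the function $x\mapsto\lambda^x(b)$ is continuous.

For real $f\in C_c(G)$ put
\[\mu^x(f)=\sup_{b\le f}\lambda^x(b)=\inf_{b\ge f}\lambda^x(b),\]
where $b$ ranges over the real functions in $B$. The two expressions are finite and equal, since Lemma~\ref{lem.SW} gives, on taking real parts, $f_n-e/n\le f\le f_n+e/n$ with $e,f_n\in B$. The supremum is superadditive in $f$ and lower semicontinuous in $x$, while the infimum is subadditive in $f$ and upper semicontinuous in $x$. Both are positively homogeneous and monotone in $f$. Hence $\mu^x$ is a positive linear functional, that is, a Radon measure, and $x\mapsto\mu^x(f)$ is continuous. Since $\mu^x$ extends $\lambda^x$, we have $(q_\alpha)_*\mu^x=\mu_\alpha^{q_\alpha(x)}$.

The sets $q_\alpha^{-1}(U)$, with $U\subset G_\alpha$ open, form a base for $G$. So $g$ lies in the closed set $\supp\mu^x$ if and only if $q_\alpha(g)$ lies in $q_\alpha(\supp\mu^x)=\supp\mu_\alpha^{q_\alpha(x)}$ for every $\alpha$, which means that $t(g)=x$. For $g\in G$, the Radon measures $\mu^{t(g)}$ and $f\mapsto\int f(gh)\,d\mu^{s(g)}(h)$ agree on $B$ by invariance in each $G_\alpha$, so they are equal by Lemma~\ref{lem.SW}. Thus $\{\mu^x\}$ is a Haar system and the $q_\alpha$ are factor maps.

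Finally, $|f-f_n|\le e/n$ implies $\|f-f_n\|_I\le\|e\|_I/n$. Hence $B$ is $I$-norm dense, and Proposition~\ref{prop.algebras} gives the statements about algebras.
\end{proof}

\section{Inverse Approximation of \texorpdfstring{$\sigma$}{sigma}-compact Spaces}

In this section $X$ is a $\sigma$-compact, locally compact Hausdorff space.

\begin{Definition}
For $\alpha\subset C_c(X,\RR)$, define $q_\alpha:X\to\RR^\alpha$ by $q_\alpha(x)=(f(x))_{f\in\alpha}$, and let $X_\alpha$ be its image, with the subspace topology. For $z,z'\in X^n$, write $z\sim_\alpha z'$ if $q_\alpha(z_i)=q_\alpha(z_i')$ for all $i$. We say that $\alpha$ \textbf{determines} a function $F$ on a set $Z\subset X^n$ if $F(z)=F(z')$ whenever $z,z'\in Z$ and $z\sim_\alpha z'$.
\end{Definition}

If $\alpha$ determines $F$, then so does every larger set.

\begin{Lemma}\label{lem.countable}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] If $D\subset X^n\times X^n$ is $\sigma$-compact and misses the diagonal, then there is a countable $\alpha\subset C_c(X,\RR)$ such that $z\not\sim_\alpha z'$ for all $(z,z')\in D$.
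\item[\textup{(2)}] Every continuous function $F:Z\to\CC$ on a closed set $Z\subset X^n$ is determined by a countable subset of $C_c(X,\RR)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The open sets $\{(z,z'):f(z_i)\ne f(z_i')\text{ for some }i\}$, for $f\in C_c(X,\RR)$, cover $D$, so countably many of them do. This proves (1). For (2), apply (1) to the union over $k\ge1$ of the closed sets $\{(z,z')\in Z\times Z:|F(z)-F(z')|\ge1/k\}$.
\end{proof}

\begin{Lemma}\label{lem.space}
Let $\alpha\subset C_c(X,\RR)$ be countable, closed under pointwise products, and without common zeros. Then $X_\alpha$ is second countable, locally compact and Hausdorff, and $q_\alpha:X\to X_\alpha$ is proper. Two Radon measures on $X$ which agree on $\alpha$ have the same pushforward to $X_\alpha$.
\end{Lemma}
\begin{proof}
The map $q_\alpha$ extends continuously to the one-point compactification $X\cup\{\infty\}$, sending $\infty$ and no other point to $0$. So $X_\alpha$ is the complement of a point in a compact metrizable space, and $q_\alpha$ is proper. The coordinate function on $X_\alpha$ indexed by $f\in\alpha$ pulls back to $f$ and vanishes off the compact set $q_\alpha(\supp f)$. The last assertion is thus Lemma~\ref{lem.SW}, applied to the complex span of the coordinate functions.
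\end{proof}

\section{Approximating \texorpdfstring{$\sigma$}{sigma}-compact Groupoids: Proof of Theorem B}\label{sec.B}

Let $G$ be a $\sigma$-compact groupoid with Haar system $\{\mu^x\}$ and 2-cocycle $\sigma$. We use the notation of the previous section with $X=G$.

\begin{Definition}\label{def.admissible}
A countable set $\alpha\subset C_c(G,\RR)$ is \textbf{admissible} if it is closed under pointwise products, has no common zero, determines $\sigma$, and determines, for every $f\in\alpha$, the three continuous functions
\begin{equation}\label{eq.three}
g\mapsto f(g^{-1})\ \text{ on }G,\qquad (g,h)\mapsto f(gh)\ \text{ on }\G2,\qquad x\mapsto\mu^x(f)\ \text{ on }\G0.
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem.closing}
Every countable subset of $C_c(G,\RR)$ is contained in an admissible set.
\end{Lemma}
\begin{proof}
Using $\sigma$-compactness and Lemma~\ref{lem.countable}(2), enlarge the given set to a countable set which has no common zero and determines $\sigma$. Let $\alpha_0$ be its closure under products. Given $\alpha_n$, use Lemma~\ref{lem.countable}(2) to adjoin countably many functions which determine \eqref{eq.three} for all $f\in\alpha_n$, and close under products to get $\alpha_{n+1}$. Then $\alpha=\bigcup_n\alpha_n$ is admissible.
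\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Let $A$ be the collection of admissible sets, ordered by inclusion. It is directed by Lemma~\ref{lem.closing}.

\medskip\noindent\textbf{The inverse system.}
Let $\alpha\in A$. By Lemma~\ref{lem.space}, $q_\alpha$ is a proper map onto the second countable, locally compact Hausdorff space $G_\alpha$. Conditions (i) and (ii) of Proposition~\ref{prop.quotient} hold because $\alpha$ determines $\sigma$ and the first two functions in \eqref{eq.three}. The third function shows that $\mu^x$ and $\mu^{x'}$ agree on $\alpha$ when $x\sim_\alpha x'$, so (iii) holds by Lemma~\ref{lem.space}. Hence $G_\alpha$ is a groupoid with a Haar system and a cocycle $\sigma_\alpha$, and $q_\alpha$ is a factor map.

For $\alpha\supset\beta$, the coordinate projection $\RR^\alpha\to\RR^\beta$ restricts to a continuous surjection $q^\alpha_\beta:G_\alpha\to G_\beta$ with $q^\alpha_\beta\circ q_\alpha=q_\beta$. It is proper because $(q^\alpha_\beta)^{-1}(K)=q_\alpha(q_\beta^{-1}(K))$. It preserves products, cocycles and Haar systems because $q_\alpha$ and $q_\beta$ do, and because the composable pairs and units of $G_\alpha$ lift to those of $G$. So the $q^\alpha_\beta$ form an inverse system of factor maps.

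\medskip\noindent\textbf{Its limit.}
The map $g\mapsto(q_\alpha(g))_\alpha$ is a continuous morphism from $G$ to the groupoid of threads of Lemma~\ref{lem.threads}. It is a topological embedding, since the members of $C_c(G,\RR)$ separate points and generate the topology of $G$, and each is a coordinate of some $q_\alpha$. It is onto, since for a thread $(a_\alpha)$ the nonempty compact sets $q_\alpha^{-1}(a_\alpha)$ are directed downwards and so have a common point. Thus $G=\varprojlim G_\alpha$.

\medskip\noindent\textbf{The algebras.}
By Proposition~\ref{prop.algebras}(1), $B_\alpha=q_\alpha^*C_c(G_\alpha,\sigma_\alpha)$ is an isometric copy of $C_c(G_\alpha,\sigma_\alpha)$ in $C_c(G,\sigma)$. It contains $\alpha$, whose members are the pullbacks of the coordinate functions. Applying Lemma~\ref{lem.closing} to real and imaginary parts, we see that every countable subset of $C_c(G)$ lies in a single $B_\alpha$. In particular $C_c(G,\sigma)$ is the directed union of the $B_\alpha$, so compatible continuous $*$-morphisms from the $B_\alpha$ to a topological $*$-algebra glue to a unique $*$-morphism on $C_c(G,\sigma)$. This morphism is continuous, because any $I$-norm convergent sequence lies, together with its limit, in one $B_\alpha$. Therefore $C_c(G,\sigma)=\varinjlim C_c(G_\alpha,\sigma_\alpha)$. The statement about maximal completions is Proposition~\ref{prop.algebras}(2).
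\end{proof}

\begin{Remark}
The same argument identifies $C_c(G,\sigma)$ as the locally convex direct limit when all the algebras have their inductive limit topologies. Indeed, continuity of a linear map is then tested on sequences which converge uniformly with supports in a fixed compact set $K$. Such a sequence and its limit are pulled back from one $G_\alpha$, where the convergence is uniform with supports in $q_\alpha(K)$.
\end{Remark}

\subsection{Properties Inherited by the Approximations}

The proofs of Theorems~\ref{thm.A} and~\ref{thm.B} are complete, and we end with some supplements. The proof of Theorem~\ref{thm.B} works equally well for any cofinal subset of $A$. To give all the $G_\alpha$ some property, it is therefore enough to obtain it for the set $\alpha=\bigcup_n\alpha_n$ of Lemma~\ref{lem.closing}, and we are free to adjoin countably many more functions at each stage.

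\subsubsection{Transitive and \'etale groupoids}
These cases are treated as in \cite[Section 6.1]{AG}. Transitivity passes to the image of any surjective morphism. If $G$ is \'etale, the characteristic function of $\G0$ is continuous, and we may assume that $\alpha_0$ determines it. Then $q_\alpha^{-1}(\G0_\alpha)=\G0$, so $\G0_\alpha$ is open. As $G_\alpha$ has a Haar system, it is \'etale by \cite[Proposition I.2.8]{Renault}.

\subsubsection{Principal groupoids}
Recall that $G$ is \textbf{principal} if $s(g)=t(g)$ only when $g$ is a unit.

\begin{Proposition}
If $G$ in Theorem~\ref{thm.B} is principal, then all the $G_\alpha$ can be chosen principal.
\end{Proposition}
\begin{proof}
The set $D_n=\{g:g\not\sim_{\alpha_n}t(g)\}$ is a countable union of closed sets and contains no unit. So $\{(s(g),t(g)):g\in D_n\}$ is $\sigma$-compact and misses the diagonal. By Lemma~\ref{lem.countable}(1), we can choose $\alpha_{n+1}$ so that $s(g)\not\sim_{\alpha_{n+1}}t(g)$ for all $g\in D_n$. If now $s(g)\sim_\alpha t(g)$, then $g$ lies in no $D_n$. Hence $g\sim_\alpha t(g)$, and $q_\alpha(g)$ is a unit.
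\end{proof}

\subsubsection{Measures without full support}\label{sec.nosupport}
Apart from showing that the new measures again have full support, we used the condition $\supp\mu^x=G^x$ in Theorems~\ref{thm.A} and~\ref{thm.B} only to lift composable pairs and triples in Proposition~\ref{prop.quotient}. These lifts can also be arranged directly.

Let $W_n$ be the set of triples in $G^3$ which are not $\sim_{\alpha_n}$-equivalent to a member of $\G3$. The image of $\G3$ in $(G_{\alpha_n})^3$ is closed, so its complement is $\sigma$-compact by second countability. The set $W_n$ is the preimage of this complement under a proper map, and is therefore $\sigma$-compact. It contains no composable triple, so by Lemma~\ref{lem.countable}(1) we can choose $\alpha_{n+1}$ so that
\[(s(g),s(h))\not\sim_{\alpha_{n+1}}(t(h),t(k))\qquad\text{for all }(g,h,k)\in W_n.\]
Suppose now that $s(g)\sim_\alpha t(h)$ and $s(h)\sim_\alpha t(k)$. Then $(g,h,k)$ lies in no $W_n$, so the decreasing compact sets $\{z\in\G3:z\sim_{\alpha_n}(g,h,k)\}$ are nonempty. Any point of their intersection is a composable lift of $(q_\alpha(g),q_\alpha(h),q_\alpha(k))$. For pairs, take $k=s(h)$.

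Both theorems therefore hold if Definition~\ref{def.haar}(1) is weakened to $\supp\mu^x\subset G^x$, with norms read as seminorms. Omitting the measures altogether, we also find that every $\sigma$-compact groupoid is an inverse limit of second countable ones along proper surjective morphisms, whether or not its source and target maps are open.

\begin{thebibliography}{99}

\bibitem{AG} K. Austin and M. C. Georgescu, \emph{Inverse systems of groupoids, with applications to groupoid $C^*$-algebras}, J. Funct. Anal. \textbf{276} (2019), 716--750. Numbering refers to arXiv:1712.05237.

\bibitem{AM} K. Austin and A. Mitra, \emph{Groupoid models of $C^*$-algebras and the Gelfand functor}, New York J. Math. \textbf{27} (2021), 740--775.

\bibitem{AZ} K. Austin and J. Zhang, \emph{Limit operator theory for groupoids}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2861--2911.

\bibitem{Blackadar} B. Blackadar, \emph{Operator Algebras}, Encyclopaedia of Mathematical Sciences 122, Springer, 2006.

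\bibitem{BHM} A. Buss, R. Holkar and R. Meyer, \emph{A universal property for groupoid $C^*$-algebras. I}, Proc. London Math. Soc. \textbf{117} (2018), 345--375.

\bibitem{Choksi} J. R. Choksi, \emph{Inverse limits of measure spaces}, Proc. London Math. Soc. \textbf{8} (1958), 321--342.

\bibitem{KK} S. Kakutani and K. Kodaira, \emph{\"Uber das Haarsche Mass in der lokal bikompakten Gruppe}, Proc. Imp. Acad. Tokyo \textbf{20} (1944), 444--450.

\bibitem{Mibu} Y. Mibu, \emph{On Baire functions on infinite product spaces}, Proc. Imp. Acad. Tokyo \textbf{20} (1944), 661--663.

\bibitem{Renault} J. Renault, \emph{A Groupoid Approach to $C^*$-Algebras}, Lecture Notes in Mathematics 793, Springer, 1980.

\bibitem{STY} G. Skandalis, J. L. Tu and G. Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem{Tu} J. L. Tu, \emph{The coarse Baum--Connes conjecture and groupoids II}, arXiv:1005.0407.

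\end{thebibliography}

\end{document}
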